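# Exact relations and optimal bounds for the average entropy production based on its running supremum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combined with the extreme values of the stochastic entropy production, the integral fluctuation theorem bounds the average entropy production from above. Such bounds have required both the positive and the negative extremes. We show that for Markov dynamics the positive extreme is enough. Let $S$ be the supremum of the total entropy production along a trajectory. For a diffusion with arbitrary driving, the average entropy production *equals* $\langle S-1+e^{-S}\rangle$. If jumps can lower the entropy by at most $\Delta$, the average lies between this value and $\langle S\rangle-\Delta\langle 1-e^{-S}\rangle/(e^{\Delta}-1)$, and this interval is optimal. In a steady state, the successive records of the entropy production give the average exactly, for jumps of any size. We prove that the path-extrema bound of Limkumnerd [arXiv:2605.17074] is never attained by a dissipative diffusion, and we determine its error at long times. For continuous paths we also bound the variance and the generating function of the entropy production from the law of $S$.

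## I. Introduction

Fluctuation relations [1] have turned the second law of thermodynamics into a corollary of exact statements about trajectories. They rest on the fact that entropy production is a log-likelihood ratio. Let $s_t$ be the total entropy produced up to time $t$ along a trajectory, in units of $k_{\rm B}$. If $\mathcal P$ is the path measure of an experiment of duration $T$ and $\mathcal P^\dagger$ is that of its time reverse, then [2]

$$
e^{-s_T}=\frac{{\rm d}\mathcal P^\dagger}{{\rm d}\mathcal P},\qquad \langle e^{-s_T}\rangle=1. \tag{1}
$$

Jensen's inequality gives $\langle s_T\rangle\ge0$. Limkumnerd [3] observed that convexity also gives an upper bound. If $-a\le s_T\le b$ on every trajectory, then

$$
\langle s_T\rangle\le b-(a+b)\frac{e^{b}-1}{e^{a+b}-1}. \tag{2}
$$

The optimal reverse Pinsker inequality [4,5] refines (2) when the total variation distance between the two measures is also known. In continuous time, however, $a$ and $b$ are typically infinite, because a trajectory can wind around a driven cycle any number of times. Other upper bounds use kinetic data [6] or range constraints [7].

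The most recent bound based on entropy extrema [8] uses those of each trajectory,

$$
S=\sup_{0\le t\le T}s_t,\qquad I=\inf_{0\le t\le T}s_t . \tag{3}
$$

Given the joint law of $I$ and $S$, this bound, $\mathcal U_{\rm ext}$, is the largest mean of a random variable $s'$ with $I\le s'\le S$ and $\langle e^{-s'}\rangle=1$. Reference [8] also shows that, under (1) alone, a ceiling on $S$ gives only the trivial bound. It leaves open whether Markov or diffusion dynamics can attain $\mathcal U_{\rm ext}$, and how the error of the bound behaves at long times.

Extrema have been studied in the opposite direction with martingale methods [9–11]. These give the infimum law $\langle I\rangle\ge-1$ in steady states [10] and bounds on $\langle S\rangle$ from exponential moments of $s_T$ [12]. For a biased random walk, the statistics of both extrema are known exactly [13].

We ask how much the distribution of $S$ reveals about $\langle s_T\rangle$ when the dynamics is known only to be Markovian. It fixes the average exactly for a diffusion, and to within $k_{\rm B}$ for a jump process. The reason is that the exponentiated entropy production, read backward from time $T$, is a martingale under any protocol. In that reading, $S$ measures how far the martingale ends below its maximum.

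Section II develops the required relations for a general positive martingale. We apply them to driven systems in Sec. III A, treat steady states in Sec. III B, and compare with $\mathcal U_{\rm ext}$ in Sec. III C. Section IV contains closing remarks. The appendices give the backward martingale property, the processes that attain the bounds, and the longest proof.

## II. Mathematical construction of the bounds

Let $y_r$, $0\le r\le T$, be a real process that is right-continuous with left limits and starts at $y_0=0$. Suppose that $e^{y_r}$ is a martingale in a right-continuous filtration. Discrete-time processes are included as piecewise constant ones. Define

$$
\sigma=-y_T,\qquad D=\sup_r y_r,\qquad G=D-y_T , \tag{4}
$$

so that $\sigma=G-D$. We regard the law of $G$ as known and seek $\langle\sigma\rangle$. Three functions will recur:

$$
w(x)=1-e^{-x},\qquad g(x)=x-w(x),\qquad c(x)=\frac{x}{e^x-1}. \tag{5}
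$$

The function $c$ decreases from $c(0)=1$ to $c(\infty)=0$. We write $\langle Z;A\rangle$ for the average of $Z$ times the indicator of the event $A$.

For $x\ge0$, let $\tau_x=\inf\{r:y_r>x\}$. This time is finite exactly when $D>x$, so optional stopping gives

$$
\langle e^{y_T};D>x\rangle=\langle e^{y_{\tau_x}};D>x\rangle . \tag{6}
$$

The left side is at most 1, and $y_{\tau_x}\ge x$. Therefore

$$
\Pr[D>x]\le e^{-x},\qquad \langle D\rangle\le1, \tag{7}
$$

and $\langle\sigma\rangle=\langle G\rangle-\langle D\rangle$ is well defined, possibly as $+\infty$. Now multiply (6) by $e^{-x}$ and integrate over $x\ge0$. The left side becomes $\langle e^{y_T}(1-e^{-D})\rangle=1-\langle e^{-G}\rangle$. Hence

$$
\langle w(G)\rangle=\Big\langle\int_0^D e^{y_{\tau_x}-x}\,{\rm d}x\Big\rangle . \tag{8}
$$

The simplest case is that of continuous paths. Then $y_{\tau_x}=x$, so $\langle D\rangle=\langle w(G)\rangle$ and

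$$
\langle\sigma\rangle=\langle g(G)\rangle . \tag{9}
$$

In general the running maximum of $y$ has jumps, of sizes $\delta_j$. A jump from $x_0$ to $x_0+\delta_j$ skips the levels $x_0\le x<x_0+\delta_j$, on which $y_{\tau_x}=x_0+\delta_j$. These levels contribute $e^{\delta_j}-1$ to the integral in (8). The levels that are not skipped have $y_{\tau_x}=x$ and total length $D_{\rm c}=D-\sum_j\delta_j$. Thus

$$
\langle w(G)\rangle=\Big\langle D_{\rm c}+\sum_j(e^{\delta_j}-1)\Big\rangle,\qquad
\langle D\rangle=\Big\langle D_{\rm c}+\sum_j\delta_j\Big\rangle . \tag{10}
$$

Suppose that no upward jump of $y$ exceeds $\Delta\in[0,\infty]$. Then $\delta_j\le\Delta$, and so

$$
c(\Delta)(e^{\delta_j}-1)\le\delta_j\le e^{\delta_j}-1 .
$$

Comparing the two lines of (10) gives $c(\Delta)\langle w(G)\rangle\le\langle D\rangle\le\langle w(G)\rangle$, that is,

$$
\langle g(G)\rangle\le\langle\sigma\rangle\le\langle G\rangle-c(\Delta)\langle w(G)\rangle . \tag{11}
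$$

The lower bound is an equality if the running maximum is continuous. The upper bound is an equality if the running maximum grows only by jumps of size exactly $\Delta$.

Integrating (6) over levels is Doob's classical method. Equation (9) is one of the martingale identities of Azéma and Yor [14], and the lower bound in (11) is of the kind used by Gilat and by Harremoës in their maximal inequalities [15]. Pathwise versions with jump remainders appear in Ref. [16]. What we add here is the upper bound in (11) and the following extension to other averages.

Let $y$ be continuous with $\langle G\rangle<\infty$, and let $q(u)$, $0<u<1$, be the quantile function of $G$. Define

$$
m(u)=\int_u^1 w(q(v))\,\frac{{\rm d}v}{v},\qquad \sigma_*(u)=q(u)-m(u). \tag{12}
$$

Let $\phi$ be three times continuously differentiable, with $\phi'''+\phi''\ge0$ and $\phi(\sigma_*)$ integrable. We prove in Appendix C that

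$$
\langle\phi(\sigma)\rangle\le\int_0^1\phi(\sigma_*(u))\,{\rm d}u . \tag{13}
$$

For every law of $G$ with finite mean, a single continuous martingale attains equality for all these $\phi$. The proof uses a pathwise inequality, a method that Cox, Hobson and Obłój [17] applied to Vallois's bounds on Brownian local time [18].

## III. Applications

### A. Application to driven Markov processes

Consider a Markov process with an arbitrary protocol and initial distribution. We assume, as is standard, that the likelihood-ratio form (1) holds on every subinterval of $[0,T]$; Appendix A states this precisely. We also assume that $s_t$ is right-continuous with left limits and does not jump at $T$.

Away from a steady state, $e^{-s_t}$ is generally not a martingale. However, set

$$
y_r=s_{(T-r)-}-s_T,\qquad s_{0-}=0 . \tag{14}
$$

Then $e^{y_r}$ is a martingale for every protocol. Backward martingales of this type are known [11,19], and Appendix A gives the short proof. For this choice of $y$, the quantities in (4) are

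$$
\sigma=s_T,\qquad D=S-s_T,\qquad G=S .
$$

In particular $G$ no longer involves the final value $s_T$. An upward jump of $y$ is a downward jump of $s$.

Equation (11) now gives our first main result. *If no jump lowers the entropy production by more than $\Delta$, then*

$$
\boxed{\;\langle S\rangle-\langle1-e^{-S}\rangle\;\le\;\langle s_T\rangle\;\le\;\langle S\rangle-\frac{\Delta}{e^\Delta-1}\,\langle1-e^{-S}\rangle\;} \tag{15}
$$

*In particular, when $s_t$ is continuous, as it is for Langevin dynamics with smooth positive densities,*

$$
\boxed{\;\langle s_T\rangle=\langle S-1+e^{-S}\rangle\;} \tag{16}
$$

For a master equation with rates $k_{i\leftarrow j}(t)$ and probabilities $P_i(t)$, one may take $\Delta$ to be the supremum of $\ln[k_{i\leftarrow j}P_j/(k_{j\leftarrow i}P_i)]$ over edges and times. The width of the interval (15) is at most $1-c(\Delta)\le\min\{1,\Delta/2\}$, whatever the duration and the size of the system. By comparison, the error of the kinetic steady-state bound of Ref. [6] is proportional to $T$ unless that bound is saturated.

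The interval is optimal. Take any finite $\Delta>0$ and any law of $S$ supported on finitely many points, one of which is zero. Appendix B constructs a driven finite-state Markov chain with these data that attains the upper end of (15). The same construction with smaller jumps gives every value between the two ends.

Equation (15) contains the earlier bounds with fixed extrema. It remains valid if $s_t$ is sampled on a finite grid containing $0$ and $T$, with $\Delta$ bounding the drop between consecutive samples. Take just these two times and suppose $-a\le s_T\le b$. Then $\Delta=a$ and $S=\max\{s_T,0\}$, and $\langle w(S)\rangle$ is the total variation distance $d_{\rm TV}$ between $\mathcal P$ and $\mathcal P^\dagger$. Since $x/w(x)$ increases, $S\le b\,w(S)/w(b)$, and (15) implies

$$
\langle s_T\rangle\le d_{\rm TV}\left[\frac{b}{1-e^{-b}}-\frac{a}{e^a-1}\right].
$$

This is the reverse Pinsker inequality [4,5]. Its maximum over the admissible values of $d_{\rm TV}$ is (2) [5].

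A ceiling $S\le b$ gives $\langle s_T\rangle\le b-c(\Delta)w(b)$, because $x-c(\Delta)w(x)$ increases. The example in Ref. [8] where a ceiling gives no improvement uses one downward jump of diverging size. We see that for Markov dynamics such jumps are the only obstruction.

Conversely, the average controls the supremum. Since $g$ is convex, (15) gives $g(\langle S\rangle)\le\langle s_T\rangle$ for jumps of any size. In terms of the principal branch $W_0$ of the Lambert function,

$$
\langle s_T\rangle\le\langle S\rangle\le1+\langle s_T\rangle+W_0\!\left(-e^{-1-\langle s_T\rangle}\right). \tag{17}
$$

For continuous paths, (13) also applies, with $q$ the quantile function of $S$. The functions $\phi(x)=e^{px}$ with $p\ge-1$ and $\phi(x)=x^2$ are admissible whenever the right side of (13) is finite. For the latter, integration by parts gives $\int_0^1 m^2\,{\rm d}u=2\int_0^1 m\,w(q)\,{\rm d}u$. Hence, if $\langle S^2\rangle<\infty$,

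$$
\begin{aligned}
\langle e^{ps_T}\rangle&\le\int_0^1e^{p[q(u)-m(u)]}\,{\rm d}u\qquad(p\ge-1),\\
{\rm Var}(s_T)&\le\langle S^2\rangle-\langle g(S)\rangle^2-2\int_0^1g(q(u))\,m(u)\,{\rm d}u .
\end{aligned}\tag{18}
$$

Unlike the variance bound of Ref. [3], these do not require bounded entropy production.

The adiabatic and nonadiabatic parts of the entropy production [20] can be treated separately. The nonadiabatic part satisfies the assumption of Appendix A with the reversed dual dynamics, so it obeys (15) with its own supremum. The adiabatic part $s^{\rm a}_t$ gives a forward martingale [21]. It therefore obeys (11) with $y=-s^{\rm a}$ and $G=s^{\rm a}_T-\inf_t s^{\rm a}_t$.

### B. Exact relation for non-equilibrium steady states

In a steady state the size of the jumps need not be known. Let the process be stationary and time-homogeneous, with variables that are even under time reversal. Then $e^{-s_t}$ is also a forward martingale [9,10].

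Let $\Theta$ reverse the trajectory on $[0,T]$. Reversal changes the sign of every entropy increment, so $s_t\circ\Theta=y_t$, with $y$ as in (14). Thus $\Theta$ exchanges $S$ and $D=S-s_T$, and it preserves the range $R=S-I$. By (1), every nonnegative functional $F$ satisfies

$$
\langle F\circ\Theta\rangle=\langle F\,e^{-s_T}\rangle . \tag{19}
$$

In particular $\langle D\rangle=\langle Se^{-s_T}\rangle$.

Let $\theta_x=\inf\{t:s_t>x\}$. Optional stopping of the forward martingale gives

$$
\langle e^{-s_T};S>x\rangle=\langle e^{-s_{\theta_x}};S>x\rangle .
$$

Integrating over $x\ge0$ yields $\langle D\rangle=\langle\int_0^Se^{-s_{\theta_x}}{\rm d}x\rangle$. Subtracting this from $\langle S\rangle$ gives our second main result. *In a steady state, for jumps of any size,*

$$
\langle s_T\rangle=\Big\langle\int_0^S\big(1-e^{-s_{\theta_x}}\big)\,{\rm d}x\Big\rangle . \tag{20}
$$

*For a jump process whose entropy production sets the successive records $0=S_0<S_1<\dots<S_N=S$, this reads*

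$$
\boxed{\;\langle s_T\rangle=\Big\langle\sum_{j=1}^N(S_j-S_{j-1})\big(1-e^{-S_j}\big)\Big\rangle\;} \tag{21}
$$

The sum is the upper Riemann sum, over the partition formed by the records, of the integral $g(S)=\int_0^Sw(x)\,{\rm d}x$ that appears in (16). It uses neither the times of the records nor anything the trajectory does below its current record.

An equally spaced grid is preserved by $\Theta$. Equation (21) is therefore also exact for the records of equally spaced samples of $s_t$, at any sampling rate. With a single interval it reduces to $\langle s_T\rangle=\langle s_Tw(s_T);s_T>0\rangle$, a known consequence of the detailed fluctuation theorem [6].

These relations replace the steady-state bound of Ref. [3], which sets $a=1$ in (2) on the basis of the infimum law. That substitution is not valid, because the infimum law restricts only the mean of the infimum. Consider one step of a stationary chain on a three-state ring that moves clockwise with probability $1/(1+e^{-b})$ and counterclockwise otherwise. It has $s_T=\pm b$ and mean $b\tanh(b/2)$, which saturates (2) with $a=b$. The right side of (2) increases strictly with $a$, so the bound with $a=1$ fails for every $b>1$.

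Time reversal also gives a bound from exactly the data used by $\mathcal U_{\rm ext}$. Since $s_T+D=S$, Eq. (19) implies, for nonnegative $f$,

$$
\langle e^{-S}f(S,D,R)\rangle=\langle e^{-S}f(D,S,R)\rangle .
$$

Under the finite measure $\tilde{\mathcal P}=e^{-S}\mathcal P$, the variables $D$ and $S$ therefore have the same conditional law given $R$. Its quantile function $q_R$ is determined by the joint law of $I$ and $S$.

Now $\langle D\rangle=\int e^{S}D\,{\rm d}\tilde{\mathcal P}$. By the Hardy–Littlewood rearrangement inequality, this is smallest when $S$ and $D$ are oppositely ordered for each $R$. Hence

$$
\langle s_T\rangle\le\mathcal U_{\rm rev}\equiv\langle S\rangle-\Big\langle e^{-S}\int_0^1e^{q_R(u)}\,q_R(1-u)\,{\rm d}u\Big\rangle\le\mathcal U_{\rm ext}. \tag{22}
$$

To prove the last inequality, let $D'$ be the oppositely ordered copy of $D$. Then $0\le D'\le R$, and

$$
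\langle e^{D'-S}\rangle=\int e^{D'}{\rm d}\tilde{\mathcal P}=\int e^{S}{\rm d}\tilde{\mathcal P}=1 .
$$

So $s'=S-D'$ is admissible in the definition of $\mathcal U_{\rm ext}$, and its mean is $\mathcal U_{\rm rev}$.

### C. Comparison with the path-extrema bound

We return to general Markov processes and adopt the integrability assumptions of Ref. [8]. The secant of $-\ln$ over $[e^{-S},e^{-I}]$, evaluated at $e^{-s_T}$, is

$$
\ell=S-c(R)\,(e^D-1).
$$

Reference [8] shows that $\langle s_T\rangle\le\langle\ell\rangle\le\mathcal U_{\rm ext}$, and clearly $\mathcal U_{\rm ext}\le\langle S\rangle$. It splits the error into a curvature gap $\mathcal C=\langle\ell\rangle-\langle s_T\rangle$ and an allocation gap $\mathcal A=\mathcal U_{\rm ext}-\langle\ell\rangle$.

First, *no Markov process with continuous $s_t$ and $\langle s_T\rangle>0$ attains $\mathcal U_{\rm ext}$.* Attainment requires $\mathcal C=0$, so almost surely $D=0$ or $s_T=I$. For continuous paths, (6) at $x=0$ reads $\langle e^{y_T};D>0\rangle=\Pr[D>0]$. Subtracting this from $\langle e^{y_T}\rangle=1$ gives

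$$
\langle e^{-S};D=0\rangle=\Pr[D=0],
$$

so $S=0$ whenever $D=0$. In both cases $s_T\le0$, which contradicts $\langle s_T\rangle>0$.

Second, suppose that $S\to\infty$ in probability as $T\to\infty$. Then $c(R)\to0$ in probability. Because $D\le R$, we have $0\le c(R)(e^D-1)\le D$. By (7), $D$ is tight and uniformly integrable over $T$, so $\langle c(R)(e^D-1)\rangle\to0$. Therefore

$$
\langle S\rangle-\mathcal U_{\rm ext}\to0,\qquad \mathcal A\to0,\qquad \mathcal C-\langle D\rangle\to0 . \tag{23}
$$

At long times $\mathcal U_{\rm ext}$ thus reduces to the trivial bound $\langle S\rangle$. Since $\langle w(S)\rangle\to1$, the upper bound in (15) lies below it by an amount that tends to $c(\Delta)$.

Two examples illustrate these results. The first is the uniform three-state ring of Ref. [8], with rates $k_+>k_-$. Every jump changes $s_t$ by $\pm\Delta$, where $\Delta=\ln(k_+/k_-)$. The upper bound in (15) is therefore an equality at every $T$. By contrast, for $k_+=3$ and $k_-=1$, the value of $\mathcal U_{\rm ext}$ tabulated in Ref. [8] exceeds the mean by more than 15% at $T=1$.

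For these rates, (23) gives $\mathcal A\to0$ and $\mathcal C\to c(\ln3)=\frac12\ln3=0.5493\ldots$. This proves the trend observed in Ref. [8], whose values at $T=12$ are $\mathcal A=0.0005$ and $\mathcal C=0.5488$. The limit $\langle D\rangle\to c(\Delta)$ for this walk was found in Ref. [13].

The second example is that of Ref. [3]: an overdamped particle in a potential $V$ of period $L$, pulled by a force $F>0$. With energies in thermal units, the steady-state entropy production is $s_t=\psi(x_t)-\psi(x_0)$, where

$$
\psi(x)=-\ln\int_x^{x+L}e^{V(z)-Fz}\,{\rm d}z .
$$

This function increases, so $S=\psi(\max_tx_t)-\psi(x_0)$. By (16), the starting point and the farthest point reached determine the mean dissipation.

For $V=0$ the result can be checked directly. Here $s_t$ is a Brownian motion whose variance is twice its mean, and the reflection formula gives

$$
\Pr[S>x]=\Pr[s_T>x]+e^x\Pr[s_T<-x].
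$$

Integrating against $w(x)=g'(x)$ over $x\ge0$ yields $\langle g(S)\rangle=\langle g(s_T)\rangle$. This equals $\langle s_T\rangle$ by (1).

## IV. Remarks and conclusions

Like the bounds of Refs. [3,8], our results presuppose access to the stochastic entropy production. They do not infer dissipation from partial observations. They also rely on the Markov property, so they do not contradict the optimality of $\mathcal U_{\rm ext}$ under (1) alone. We have not settled whether general forward martingales can attain that bound.

For driven jump processes, (15) and $\mathcal U_{\rm ext}$ use different data, and we do not claim that (15) is smaller at every time. We have shown that it is smaller at long times when $\Delta$ is finite and $S$ diverges. The bounds (18) require continuous paths, and their optimality is proved within the class of continuous martingales. Their best form for jump processes remains to be found.

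In conclusion, reading a Markov trajectory backward ties the average entropy production to the running supremum. For diffusions the earlier upper bounds give way to the identity (16), and for stationary jump processes to the identity (21). For driven jump processes, the law of the supremum and the largest single drop confine the average to the optimal interval (15).

## Appendix A: Backward martingale property of the entropy production

Let $X_t$ be a Markov process with distribution $P(t)$. For $t<t'$, let $\mathcal P_{t,t'}$ be the law of its trajectory on $[t,t']$. Let $\mathcal P^\dagger_{t,t'}$ be the law obtained by starting from $P(t')$, running the protocol backward from $t'$ to $t$, and reading the result in reverse. Odd variables, if present, are flipped before and after the backward run. Our assumption is that $s_0=0$ and

$$
e^{-(s_{t'}-s_t)}=\frac{{\rm d}\mathcal P^\dagger_{t,t'}}{{\rm d}\mathcal P_{t,t'}}\qquad\text{for all } t<t' . \tag{A1}
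$$

This is the defining property of the total entropy production when the two measures are equivalent [2,22]. For a master equation with reversible edges, it holds with

$$
s_t=\ln\frac{P_{X_0}(0)}{P_{X_t}(t)}+\sum_{\text{jumps } j\to i\text{ up to } t}\ln\frac{k_{i\leftarrow j}}{k_{j\leftarrow i}},
$$

where the rates are evaluated at the jump times. For a discrete-time chain, transition probabilities replace the rates.

Both measures in (A1) give $X_{t'}$ the distribution $P(t')$. Hence $\langle e^{-(s_{t'}-s_t)}f(X_{t'})\rangle=\langle f(X_{t'})\rangle$ for all bounded $f$, which means that

$$
\langle e^{-(s_{t'}-s_t)}\mid X_{t'}\rangle=1 .
$$

By the Markov property, conditioning on the whole trajectory $X_{[t',T]}$ gives the same result. Since $s_T-s_{t'}$ is a function of that part of the trajectory,

$$
\langle e^{s_t-s_T}\mid X_{[t',T]}\rangle=e^{s_{t'}-s_T}. \tag{A2}
$$

Thus $e^{s_{T-r}-s_T}$ is a martingale in $r$. Its right limits are the $e^{y_r}$ of (14), and they form a martingale in the right-continuous enlargement of the filtration [23]. As there is no jump at $T$, we have $y_0=0$ and $\sup_ry_r=S-s_T$.

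## Appendix B: Markov chains that attain the upper bound

Fix a finite $\Delta>0$. Let the prescribed law give probability $\nu_i>0$ to $x_i>0$ for $i=1,\dots,K$, and positive probability to zero. Put

$$
p_i=\frac{1-e^{-x_i}}{e^\Delta-e^{-x_i}},\qquad \pi_i=\frac{\nu_i}{1-p_i^{\,n}},
$$

with $n$ large enough that $\sum_i\pi_i<1$.

We first construct the martingale. Choose label $i$ with probability $\pi_i$, and label 0 with the remaining probability. With label 0, keep $y=0$. With label $i$, at each of $n$ steps, raise $y$ by $\Delta$ with probability $p_i$; otherwise lower it by $x_i$ and keep it fixed thereafter.

Since $p_ie^\Delta+(1-p_i)e^{-x_i}=1$, the process $e^y$ is a martingale. We have $G=x_i$ with probability $\pi_i(1-p_i^{\,n})=\nu_i$, and $G=0$ otherwise. The running maximum grows only in steps of $\Delta$, so the upper bound in (11) is an equality.

It remains to realize $y$ as an entropy production. The possible histories form a finite forest with levels $0,\dots,n$, whose roots are the labels. Let $P(v)$ be the probability of the node $v$, and let $v'$ denote its parent. Take the nodes as the states of a chain that starts on level $n$ with distribution $P$. For its step from level $j$ to level $j-1$, use the transition probabilities

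$$
k_{v'\leftarrow v}=1,\qquad k_{v\leftarrow v'}=\frac{P(v)}{P(v')}\,e^{y(v)-y(v')}
$$

for $v$ on level $j$, and leave the states on all other levels fixed. The martingale property makes this matrix stochastic, and every transition has a reverse. The entropy produced in the step $v\to v'$ is

$$
\ln\frac{P(v)\,k_{v'\leftarrow v}}{P(v')\,k_{v\leftarrow v'}}=y(v')-y(v).
$$

The process (14) of this chain is therefore the constructed $y$, and $S=G$.

Replacing $\Delta$ by $\Delta'\in(0,\Delta]$ gives the mean $\langle S\rangle-c(\Delta')\langle w(S)\rangle$ with the same law of $S$. These values fill the interval (15), apart from its lower end, which they approach.

## Appendix C: Computing the upper bound for other averages

We prove (13). If $G=0$ almost surely, then $\sigma\le0$ and $\langle e^{-\sigma}\rangle=1$ force $\sigma=0$, and there is nothing to prove. So let $u_0=\Pr[G=0]<1$. Take $q$ left-continuous, so that $q(u)>0$ exactly for $u>u_0$.

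We begin with two identities. The derivative of $ue^{m(u)}$ is $e^{-\sigma_*(u)}$ almost everywhere. Also $ue^{m(u)}\to0$ as $u\to0$, because $w(q(v))\le w(q(1/2))<1$ for $v\le1/2$. Hence

$$
\frac1u\int_0^ue^{-\sigma_*(v)}\,{\rm d}v=e^{m(u)} . \tag{C1}
$$

Exchanging the order of integration gives $\int_0^1m\,{\rm d}u=\langle w(G)\rangle$. Together with (9) and (C1) at $u=1$, this shows that $1$, $\sigma$ and $e^{-\sigma}$ have the same averages as $1$, $\sigma_*$ and $e^{-\sigma_*}$.

Next let $h$ be bounded and Lipschitz on $[0,\infty)$. For continuous paths, (6) reads $\Pr[D>x]=\langle e^{y_T-x};D>x\rangle$. Multiply by $h(x)-h'(x)$ and integrate over $x$. The two sides become $\langle\int_0^Dh-h(D)\rangle+h(0)$ and $h(0)-\langle h(D)e^{-G}\rangle$. Thus

$$
\Big\langle\int_0^Dh(x)\,{\rm d}x-h(D)\,w(G)\Big\rangle=0 . \tag{C2}
$$

We first prove (13) for the functions $\phi_\alpha(\sigma)=g(\max\{\sigma-\alpha,0\})$ with $\alpha$ real. The derivative $\phi_\alpha'(\sigma)=\max\{1-e^{\alpha-\sigma},0\}$ lies in $[0,1]$. It is nondecreasing in $\sigma$ and convex in $e^{-\sigma}$.

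On $(u_0,1]$, the function $m$ decreases strictly from a limit $m_0\le\infty$ to 0. Its inverse $u(x)$, $0\le x<m_0$, is locally Lipschitz. Put $\rho(x)=q(u(x))$ for $0<x<m_0$; this function is positive and nonincreasing. Define

$$
h(x)=
\begin{cases}
\dfrac1{u(x)}\displaystyle\int_0^{u(x)}\phi_\alpha'(\sigma_*(v))\,{\rm d}v, & x<m_0,\\[2ex]
\phi_\alpha'(-x), & x\ge m_0 .
\end{cases}
$$

For $0<x<m_0$, Jensen's inequality with (C1) and the monotonicity of $\sigma_*$ give

$$
\phi_\alpha'(-x)\le h(x)\le\phi_\alpha'(\rho(x)-x). \tag{C3}
$$

Differentiation gives, almost everywhere on the same interval,

$$
h'(x)\,w(\rho(x))=h(x)-\phi_\alpha'(\rho(x)-x). \tag{C4}
$$

The two ends of (C3) differ by at most $w(\rho(x))$, so $|h'|\le1$. If $m_0$ is finite, $h$ is continuous there. For $u_0>0$ this holds because $\sigma_*=-m_0$ on $(0,u_0]$. For $u_0=0$ it follows from (C3), because a finite $m_0$ forces $\rho(x)\to0$. Thus $h$ is bounded and Lipschitz.

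For $z,x\ge0$, consider

$$
\Lambda(z,x)=\phi_\alpha(z-x)+\int_0^xh(x')\,{\rm d}x'-h(x)\,w(z).
$$

For almost every $x$, its derivative

$$
\partial_x\Lambda=h(x)-\phi_\alpha'(z-x)-h'(x)\,w(z)
$$

is a concave function of $w(z)$. For $x<m_0$, it is nonnegative at $z=0$ by (C3) and vanishes at $z=\rho(x)$ by (C4). It is therefore nonnegative for $z\le\rho(x)$ and nonpositive for $z\ge\rho(x)$. For $x>m_0$, it vanishes at $z=0$ together with its derivative in $w(z)$, so it is nonpositive for all $z$.

Since $\rho$ is nonincreasing, $\Lambda(q(u),x)$ is maximal at $x=m(u)$. Consequently

$$
\begin{aligned}
\langle\phi_\alpha(\sigma)\rangle&=\langle\Lambda(G,D)\rangle\le\big\langle\sup_x\Lambda(G,x)\big\rangle\\
&=\int_0^1\Lambda(q(u),m(u))\,{\rm d}u=\int_0^1\phi_\alpha(\sigma_*(u))\,{\rm d}u .
\end{aligned}\tag{C5}
$$

The first equality is (C2). For the last, note that $\int_0^{m(u)}h=\int_u^1h(m(v))\,w(q(v))\,{\rm d}v/v$. Its integral over $u$ is $\int_0^1h(m(v))\,w(q(v))\,{\rm d}v$, which cancels the last term of $\Lambda$.

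For general $\phi$, put $\mu=\phi'''+\phi''\ge0$. Since $g'''+g''=0$, $g(0)=g'(0)=0$ and $g''(0)=1$, variation of constants gives

$$
\phi(\sigma)=\chi(\sigma)+\int_0^\infty\phi_\alpha(\sigma)\,\mu(\alpha)\,{\rm d}\alpha-\int_{-\infty}^0\big[g(\sigma-\alpha)-\phi_\alpha(\sigma)\big]\mu(\alpha)\,{\rm d}\alpha .
$$

Here $\chi(\sigma)$ and $g(\sigma-\alpha)$ are linear combinations of $1$, $\sigma$ and $e^{-\sigma}$, so their averages do not change when $\sigma_*$ replaces $\sigma$. Both integrands are nonnegative. The first vanishes for $\sigma\le0$ and the second for $\sigma\ge0$, so each integral has a finite average under $\sigma_*$. By (C5), replacing $\sigma$ by $\sigma_*$ cannot decrease the average of the first integral or increase that of the second. This proves (13).

To attain equality, take $y_r=B_r-r/2$, where $B$ is a standard Brownian motion. Stop it when its distance below its running maximum $x$ first reaches $\rho(x)$, with $\rho=0$ for $x\ge m_0$. Excursions of depth at least $\rho$ below the maximum occur at rate $1/w(\rho)$ per unit increase of the maximum. This gives the classical formula [14,24]

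$$
\Pr[D>x]=\exp\left[-\int_0^x\frac{{\rm d}x'}{w(\rho(x'))}\right]=u(x),\qquad x<m_0 .
$$

Since $G=\rho(D)$, the pair $(G,D)$ has the law of $(q(U),m(U))$ with $U$ uniform on $(0,1)$. By (C1), the stopped value of $e^y$ has mean 1, so the stopped martingale is uniformly integrable. A deterministic change of time places it on $[0,T]$.
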